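\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\EE{{\mathbb E}}
\def\A{{\mathcal A}}
\def\E{{\mathcal E}}
\def\I{{\mathcal I}}
\def\M{{\mathcal M}}
\def\O{{\mathcal O}}
\def\PGL{\operatorname{PGL}}
\def\geq{\geqslant}
\def\leq{\leqslant}

\title{The number of minimal pencils on a curve of large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $k\geq 7$ and all genera above roughly $k^2/4$, we determine the possible numbers of minimal pencils on a $k$-gonal curve whose minimal pencils are reduced and pairwise independent. This solves a problem posed by Coppens for genus at least $k(k-1)/2$.
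\end{abstract}

\maketitle

\section{Introduction}

A general curve of non-maximal gonality $k$ carries a single $g^1_k$ \cite{AC}. Special curves may carry several. Their number was studied by Accola and Coppens \cite{Ac,Co1,Co2,Co3}, and under transversality hypotheses it is recorded by a Betti number of the canonical model \cite{Ke}. In this paper we find which numbers occur when the genus is at least about $k^2/4$.

Let $C$ be a smooth irreducible complex projective curve of genus $g$ and gonality $k$. A {\it minimal pencil} on $C$ is a $g^1_k$. It is complete and base point free, and we identify it with its line bundle $A$. One says that $A$ is {\it of type I} if $h^0(2A)=3$, or equivalently, if $A$ is a reduced isolated point of $W^1_k(C)$. Two pencils are {\it independent} if they map $C$ birationally onto a curve in $\PP^1\times\PP^1$. For minimal pencils this forces $g\leq (k-1)^2$. We write $\M_{g,k}(m)\subset\M_g$ for the locus of $k$-gonal curves having exactly $m$ minimal pencils, all of type I and pairwise independent. When $k$ is prime, independence is automatic, and the condition just says that $W^1_k(C)$ consists of $m$ reduced points.

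The obvious candidates for members of $\M_{g,k}(m)$ are normalizations of plane curves of degree $k+\mu$ with $m$ points of multiplicity $\mu$. Their genus is at most
\[
\pi(k,m,\mu):=\binom{k+\mu-1}{2}-m\binom{\mu}{2}.
\]
If $\mu\geq 3$, one can try to lower the genus by adding nodes. If $\mu=2$, each new node brings a new pencil. Our main result says that these constructions account for all the numerical possibilities.

\begin{thm}\label{thm:main}
Let $k\geq 7$, $m\geq 2$ and
\begin{equation}\label{eq:range}
g\geq \min\Big\{\frac{k^2}{2}-k+2,\ \frac{k^2}{4}+5k\Big\}.
\end{equation}
Then $\M_{g,k}(m)$ is nonempty if and only if at least one of the following holds:
\begin{itemize}
\item[(i)] $g=\pi(k,m,2)$;
\item[(ii)] $g\leq \pi(k,m,\mu)$ for some integer $\mu\geq 3$.
\end{itemize}
\end{thm}

An upper bound for $g$ in terms of $k$ and $m$ is due to Accola \cite{Ac}, and existence results for $m=2$ and for small $m$ are due to Coppens \cite{Co1,Co2}. In \cite{Co3}, Coppens conjectured that for $g\geq\binom k2$ both the existence and the non-existence of curves with a given number of pencils are governed by plane models. For $k\geq 7$ the non-existence half concerns the range $\binom k2\leq g\leq\binom k2+\lfloor\frac{k-2}{2}\rfloor$. There he proved the existence half, together with non-existence results that suffice for $k\leq 10$. He treated $k\leq 6$ separately. To our knowledge the problem had remained open for $k\geq 11$. Theorem \ref{thm:main} decides every case with $k\geq7$ and $g\geq \binom k2$, and its proof does not use the results just quoted.

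The theorem also reaches far below $\binom k2$. Upper bounds on the genus give no information there, because a smooth plane curve of degree $k+1$ has genus $\binom k2$ and infinitely many minimal pencils. In this range the answer takes a simple form, with a wide gap:

\begin{corollary}\label{cor:gap}
Let $k\geq 7$ and $m\geq 2$, and let $g\leq\binom k2$ satisfy \eqref{eq:range}. Then $\M_{g,k}(m)$ is nonempty if and only if
\[
m\leq \frac13\left(\binom{k+2}{2}-g\right)\qquad\text{or}\qquad m=\binom{k+1}{2}-g.
\]
\end{corollary}

The curves with many pencils can be described without assuming that their pencils are of type I, or finite in number:

\begin{corollary}\label{cor:plane}
Let $k\geq 7$ and let $g<\binom k2$ satisfy \eqref{eq:range}. Let $C$ be a $k$-gonal curve of genus $g$ carrying $m$ pairwise independent minimal pencils. Then:
\begin{itemize}
\item[(i)] if $3m>\binom{k+2}{2}-g$, then $C$ is the normalization of a plane curve of degree $k+2$ with only double points, and its minimal pencils are the projections from these points;
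\item[(ii)] in any case, $m\leq\binom{k+1}{2}-g$.
\end{itemize}
\end{corollary}

The coefficient $\frac14$ cannot be lowered here: the bound (ii) fails in genus $k(k+2)/4$ for every even $k\geq8$ (cf.\ Example \ref{ex:sharp}). We do not claim that the term $5k$ is optimal.

We control the pencils on a plane model by Bogomolov's theorem, following Reider and Lazarsfeld \cite{Re,La}. Related results on the extension of pencils and on the gonality of singular plane curves are in \cite{Se,CK,OS}. For $g\geq k^2/2-k+2$, any two independent minimal pencils give a model to which this method applies. In lower genus the two pencils must be chosen well. We find them by running Accola's count of the sections of a sum of pencils \cite{Ac} along a random sequence of pencils.

\section{Proofs of the results}

Throughout, $k\geq 7$ and $C$ is a smooth irreducible curve of genus $g$. We do not assume that $C$ has gonality $k$ unless we say so.

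Let $\mu\geq 2$. A {\it normalized model of type $\mu$} of $C$ is a plane curve $\Gamma$ of degree $d=k+\mu$, birational to $C$, whose singular points $p_1,\ldots,p_r$ (infinitely near ones included) have multiplicities satisfying
\[
\mu_1=\mu_2=\mu,\qquad \mu_i\leq\min\{\mu,k-\mu\}\quad\text{for } i\geq 3,
\]
where $p_1,p_2$ are proper points of $\PP^2$. We denote by $\tau$ the number of indices $i\geq1$ with $\mu_i=\mu$. Let $S$ be the blow up of $\PP^2$ at $p_1,\ldots,p_r$, let $H$ be the pullback of a line, and let $E_i$ be the total transform of $p_i$. Then $C$ is embedded in $S$ with class $dH-\sum\mu_iE_i$.

The classes $F_1:=H-E_1$ and $F_2:=H-E_2$ define a birational morphism $S\to Q:=\PP^1\times\PP^1$. It contracts $E_0:=H-E_1-E_2$ to a point $p_0$. With $\mu_0:=k-\mu$ and $I:=\{0,3,4,\ldots,r\}$, we have
\begin{equation}\label{eq:quadric}
C\sim k(F_1+F_2)-\sum_{i\in I}\mu_iE_i,\qquad \sum_{i\in I}\mu_i(\mu_i-1)=2(k-1)^2-2g.
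\end{equation}

\begin{lemma}\label{lem:model}
Assume that $C$ has gonality $k$ and is not a smooth plane curve of degree $k+1$. If $A_1,A_2$ are independent minimal pencils, then $C$ has a normalized model, of some type $\mu<k$, on which $F_1,F_2$ cut out $A_1,A_2$.
\end{lemma}

\begin{proof}
Let $p_0$ be a point of maximal multiplicity $\mu_0\geq1$ on the image of $C$ in $Q$, and set $\mu:=k-\mu_0$. Blow up $p_0$ and contract the two rulings through it. This gives a plane curve of degree $k+\mu$, with multiplicity $\mu$ at the images $p_1,p_2$ of the rulings. Since $C$ has gonality $k$, no point of this curve has multiplicity larger than $\mu$. In particular $\mu\geq1$, and $\mu=1$ is excluded by assumption. The remaining singular points are also proper or infinitely near points of the curve in $Q$, so their multiplicities are at most $\mu_0$.
\end{proof}

Call a divisor on $S$ {\it positive} if it has positive square and positive degree with respect to ample classes. By the Hodge index theorem, a positive divisor meets every nonzero nef class positively. Bogomolov's theorem (cf.\ \cite{La}) states that a rank two bundle $\E$ on $S$ with $c_1(\E)=C$ and $C^2>4c_2(\E)$ fits into a sequence
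\begin{equation}\label{eq:bog}
0\longrightarrow\O_S(C-N)\longrightarrow\E\longrightarrow\I_Z(N)\longrightarrow0,
\end{equation}
with $Z$ finite and $C-2N$ positive. In particular $N\cdot(C-N)\leq c_2(\E)$. Accordingly, we call a nonzero effective class $N$ {\it admissible} if
\[
N^2\geq0,\qquad N\cdot(C-N)\leq k,\qquad C-2N\text{ is positive}.
\]
Part (i) of the next lemma is the argument of Reider and Lazarsfeld. Part (ii) adapts Mumford's derivation of vanishing theorems from Bogomolov's theorem.

\begin{lemma}\label{lem:bog}
Assume that $C^2>4k$ on $S$.
\begin{itemize}
\item[(i)] Let $A$ be a base point free pencil of degree $k'\leq k$ on $C$. There are an admissible class $N$ with $N\cdot(C-N)\leq k'$ and a pencil in $|N|$ without fixed components whose restriction to $C$ has moving part $A$.
\item[(ii)] Let $F=H-E_i$, where $p_i$ is a proper point of multiplicity $\mu$. If $h^0(\O_C(2F))>3$, then $F+D$ is admissible for some effective $D\neq0$.
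\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $v_0,v_1$ span the pencil, and let $\E$ be the dual of the kernel of $(v_0,v_1):\O_S^{\oplus2}\to A$. Then $c_1(\E)=C$ and $c_2(\E)=k'$, so we have \eqref{eq:bog}. The composition $\O_S^{\oplus2}\to\E\to\O_S(N)$ gives sections $s_0,s_1$ with no common zero outside $C\cup Z$. Transposing it, we see that $s_0v_0+s_1v_1=0$ on $C$. As $C-2N$ is positive, $N-C$ is not effective, so $s_0,s_1$ do not both vanish along $C$. Hence they have finitely many common zeros, and $s_0/s_1$ restricts to $-v_1/v_0$. In particular $N\neq0$ and $N^2\geq0$.

(ii) Since $h^0(\O_S(2F))=3$, we have $H^1(\O_S(2F-C))\neq0$. So there is a nonsplit extension
\[
0\longrightarrow\O_S(F)\longrightarrow\E\longrightarrow\O_S(C-F)\longrightarrow0.
\]
It has $c_1(\E)=C$ and $c_2(\E)=k$, and we again have \eqref{eq:bog}. From $(C-2N)\cdot F>0$ we get $N\cdot F<k/2$ and $(C-N)\cdot F>0$. Thus $\O_S(C-N)$ does not map into $\O_S(F)$, and its map to $\O_S(C-F)$ is nonzero. Therefore $N\sim F+D$ with $D$ effective, and $D\neq0$ because the extension does not split. As $D\cdot F<k=C\cdot F$, the curve $C$ is not a component of $D$. Hence $N\cdot C\geq k$, and $N^2\geq N\cdot C-k\geq0$.
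\end{proof}

We will list the admissible classes under either of the hypotheses
\[
\text{(A)}\quad g\geq \frac{k^2}{2}-k+2,\qquad\qquad \text{(B)}\quad C^2>2d\mu.
\]
To check (B), note that $\mu_i^2=2\mu_i(\mu_i-1)-\mu_i(\mu_i-2)$. The genus formula then gives $C^2\geq4g-d^2+6d-4+\tau\mu(\mu-2)$, that is,
\begin{equation}\label{eq:B}
C^2-2d\mu\ \geq\ 4g-k^2-2k-4-4k(\mu-2)+(\tau-3)\mu(\mu-2).
\end{equation}

\begin{lemma}\label{lem:adm}
Assume {\rm (A)} or {\rm (B)}. Then $C^2>4k$, and every admissible class is of the form $H-E_j$ with $j\geq1$ and $\mu_j=\mu$, with one possible exception. The exception can only occur if $k=2\mu$ and $\tau=4$, and it is the class of the conics through the four points of multiplicity $\mu$.
\end{lemma}

\begin{proof}
Assume (B) first. Then $C^2>4d>4k$. Let $N=eH-\sum n_iE_i$ be admissible. We have $\sum n_i^2\leq e^2$ and $1\leq e<d/2$. Since $n_i(\mu_i-n_i)\leq(\mu-1)n_i^2$, we get
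\begin{equation}\label{eq:plane}
N\cdot(C-N)=e(d-e)-\sum n_i(\mu_i-n_i)\geq e(d-\mu e)=k+(e-1)(k-\mu e).
\end{equation}
The class $eC-dN$ is orthogonal to $H$, so its square is at most $0$. Hence
\[
2de\,C\cdot N\geq e^2C^2+d^2N^2\geq e^2C^2+2de\,N^2.
\]
It follows that $2dk\geq eC^2>2d\mu e$, so $k>\mu e$. Now \eqref{eq:plane} forces $e=1$ and $\sum n_i(\mu_i-n_i)=\mu-1$. Thus $N=H-E_j$ with $\mu_j=\mu$.

Now assume (A). In the rest of the proof, sums run over $I$. By \eqref{eq:quadric},
\begin{equation}\label{eq:delta}
\sum\mu_i(\mu_i-1)\leq k^2-2k-2.
\end{equation}
We have $\mu_i^2\leq2\mu_i(\mu_i-1)$ for $i\neq0$, and $\mu_0^2\leq2\mu_0(\mu_0-1)+1$. So $C^2=2k^2-\sum\mu_i^2\geq4k+3$.

Let $N=aF_1+bF_2-\sum n_iE_i$ be admissible, say with $a\leq b$. Then $0\leq a\leq b\leq(k-1)/2$ and
\begin{equation}\label{eq:adm}
\sum n_i^2\leq2ab,\qquad\sum n_i(\mu_i-n_i)\geq k(a+b-1)-2ab.
\end{equation}
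If $a=0$, this gives $N=F_2$. Suppose that $a\geq1$ and $b\geq2$. For every integer $t\geq1$ we have
\[
\mu_i(\mu_i-1)-2tn_i(\mu_i-n_i)+t(t-1)n_i^2=(\mu_i-tn_i)(\mu_i-tn_i-1)+tn_i(n_i-1)\geq0.
\]
Summing over $I$ and using \eqref{eq:adm}, we find
\[
\sum\mu_i(\mu_i-1)\geq\phi_t:=2t\big(k(a+b-1)-(t+1)ab\big).
\]
We contradict \eqref{eq:delta} by choosing $t$ with $\phi_t\geq k^2-2k-1$.
\begin{itemize}
\item If $a=1$, take $t=\lfloor(k-1)/2\rfloor$. Then $\phi_t=2bt(k-1-t)\geq k(k-2)$.
\item If $a\geq2$ and $k\geq3a$, write $k=a(t+1)+c$ with $0\leq c<a$, so that $t\geq2$. Then $\phi_t$ is nondecreasing in $b$. Evaluating at $b=a$ gives
\[
\phi_t-k(k-2)\geq k(a-2)(t-1)+c\big(a(t-1)-c\big)\geq0.
\]
\item If $2a+2\leq k<3a$, then $\phi_2$ is decreasing in $b$. Evaluating at $b=(k-1)/2$ gives $\phi_2\geq2(k-3)(k-a)\geq(k-3)(k+2)\geq k(k-2)$.
\item If $k=2a+1$, then $b=a$ and $\phi_1=k^2-2k-1$.
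\end{itemize}

We are left with $a=b=1$. By \eqref{eq:adm}, at most two of the $n_i$ are nonzero, they equal $\pm1$, and $\sum n_i(\mu_i-n_i)\geq k-2$. Each term is at most $k-\mu-1\leq k-3$. So $N=F_1+F_2-E_i-E_j$ for some $i<j$ in $I$ with $\mu_i+\mu_j\geq k$. If $i=0$, then $\mu_j=\mu$ and $N=H-E_j$. Otherwise $\mu_i=\mu_j=\mu=k/2$, so $\tau\geq4$ and $N=2H-E_1-E_2-E_i-E_j$. In this case $\tau-1$ of the terms in \eqref{eq:delta} equal $k(k-2)/4$, whence $\tau=4$.
\end{proof}

\begin{prop}\label{prop:pencils}
Assume that $C$ has a normalized model of type $\mu$ satisfying {\rm (A)} or {\rm (B)}. Then $C$ has gonality $k$. If $k=2\mu$ and $\tau=4$, it has at most five minimal pencils. Otherwise:
\begin{itemize}
\item[(i)] the minimal pencils are the projections from the proper points of multiplicity $\mu$, and they are pairwise independent;
\item[(ii)] they are all of type I if and only if no infinitely near point has multiplicity $\mu$.
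\end{itemize}
\end{prop}

\begin{proof}
The classes $N$ in Lemma \ref{lem:adm} are primitive, with $N^2=0$ and $N\cdot C=k$. So $C$ has gonality $k$ by Lemma \ref{lem:bog}(i). If $|N|$ contains a pencil without fixed components, then $N$ is the fiber class of a fibration, and this pencil is all of $|N|$. Hence each admissible class gives at most one minimal pencil, which proves the bound five.

In the remaining cases every admissible class is some $H-E_j$. If $p_j$ is infinitely near to a proper point $p_i$, then $|H-E_j|$ has the fixed part $E_i-E_j$. This proves (i), since the projections from two distinct points define a birational map $\PP^2\dashrightarrow Q$.

Let $A$ be the projection from a proper point $p_i$ of multiplicity $\mu$. If $A$ is not of type I, Lemma \ref{lem:bog}(ii) gives $j\neq i$ such that $\mu_j=\mu$ and $E_i-E_j$ is effective. So $p_j$ is infinitely near to $p_i$. Conversely, multiplicities do not increase under blowing up. So if some infinitely near point has multiplicity $\mu$, there are a proper point $p_i$ and a point $p_j$ in its first neighborhood with $\mu_i=\mu_j=\mu$. The effective divisor $E_i-E_j$ is then disjoint from $C$. Therefore the projection $A$ from $p_i$ satisfies $2A\simeq\O_C(2H-E_i-E_j)$, and $h^0(2A)\geq4$.
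\end{proof}

When (A) fails, we need to produce a model satisfying (B). We use the following elementary fact. It is a form of Castelnuovo's lemma, close in spirit to the linear version of Vosper's theorem in \cite{BSZ}.

\begin{lemma}\label{lem:growth}
Let $L/K$ be a field extension of degree $k$ in characteristic zero, and let $U\subset L$ be a $K$-subspace of dimension $u$. Let $f,f'$ be elements with $K(f)=K(f')=L$.
\begin{itemize}
\item[(i)] If $0<u<k$, then $\dim(U+fU)\geq u+1$.
\item[(ii)] If $2\leq u\leq k-2$ and $\dim(U+fU)=\dim(U+f'U)=u+1$, then $f'=\gamma(f)$ for some $\gamma\in\PGL_2(K)$.
\end{itemize}
\end{lemma}

\begin{proof}
A subspace stable under $f$ is an ideal of $L$, which gives (i). For (ii), let $U_j:=\{x: x,fx,\ldots,f^jx\in U\}$. Then $U_{j+1}$ is the kernel of the map $U_j\to(U+fU)/U$ given by multiplication by $f^{j+1}$. Hence $U_{u-1}$ contains an element $h\neq0$, and $h,fh,\ldots,f^{u-1}h$ is a basis of $U$.

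The $K$-embeddings $\sigma:L\to\overline K$ therefore define $k$ distinct points in the projective space $\PP^{u-1}_{\overline K}$ of linear forms on $U$. They lie on a rational normal curve, with parameter values $\sigma(f)$. The same holds for $f'$. Two rational normal curves in $\PP^{u-1}$ with $u+2$ common points coincide. So there is $\gamma\in\PGL_2(\overline K)$ with $\sigma(f')=\gamma(\sigma(f))$ for all $\sigma$. It is unique, hence Galois invariant, hence defined over $K$.
\end{proof}

Let $\A$ be a set of $m$ pairwise independent base point free pencils of degree $k$ on $C$. For $A\in\A$, choose a rational function $f_A$ defining it, and put $K_A:=\CC(f_A)$. We say that $B,B'\in\A\setminus\{A\}$ are {\it $A$-equivalent} if $f_{B'}=\gamma(f_B)$ for some $\gamma\in\PGL_2(K_A)$. Let $w$ be the largest size of an $A$-equivalence class, as $A$ ranges over $\A$. The next lemma shows that $w$ must be large when $g$ is well above $k^2/4$.

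\begin{lemma}\label{lem:genus}
Assume that $2m\geq k+1$, and set $v:=2-(w+2)/m$. Then $v>0$ and
\[
g\leq k+2+\frac{k(k-2)}{2v}.
\]
\end{lemma}

\begin{proof}
We have $v>0$ since $w\leq m-1$. Choose $A_1,A_2,\ldots\in\A$ independently and uniformly at random. Let $D_t$ be the sum of the polar divisors of $f_{A_1},\ldots,f_{A_t}$. Let $V_t\subset H^0(D_t)$ be spanned by the products $\prod_{j\in J}f_{A_j}$ with $J\subset\{1,\ldots,t\}$. For $A\in\A$, set
\[
x_t(A):=k-\dim_{K_A}(K_A\cdot V_t).
\]
Functions that are linearly independent over $K_A$ have linearly independent restrictions to a general fiber $G=f_A^{-1}(c)$. Dividing such functions in $V_t$ by $f_A-c$, we get $h^0(D_t+G)\geq h^0(D_t)+k-x_t(A)$. By Riemann--Roch, $h^1(D_t)-h^1(D_{t+1})\leq x_t(A_{t+1})$. We sum over $t$ and take expectations. Since the choice of $A_{t+1}$ does not depend on $V_t$, we obtain
\begin{equation}\label{eq:exp}
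g\leq\frac1m\sum_{A\in\A}\ \sum_{t\geq0}\EE\,x_t(A).
\end{equation}

Fix $A$ and write $x_t=x_t(A)$. This sequence is nonincreasing, with $x_0=k-1$. Define an increasing function $\Phi$ on $\{0,\ldots,k-1\}$ by $\Phi(0)=0$ and
\[
\Phi(x)=1+\frac{x(x+2)}{2v}\ \text{ for }1\leq x\leq k-2,\qquad\Phi(k-1)=\Phi(k-2)+k+1.
\]
We claim that
\begin{equation}\label{eq:drift}
\EE\big(\Phi(x_t)-\Phi(x_{t+1})\ \big|\ A_1,\ldots,A_t\big)\geq x_t.
\end{equation}
To see this, put $U:=K_A\cdot V_t$, so that $K_A\cdot V_{t+1}=U+f_{A_{t+1}}U$. For $B\neq A$, the function $f_B$ generates $\CC(C)$ over $K_A$, so Lemma \ref{lem:growth} applies.

The case $x_t=0$ is trivial. If $x_t$ equals $1$ or $k-1$, then it drops with probability $1-1/m$. This is enough, because $\Phi(1)\geq7/4$, $m\geq4$ and $(k+1)(1-1/m)\geq k-1$. Now let $2\leq x_t\leq k-2$, and put $j:=\min\{2,x_t-x_{t+1}\}$. By Lemma \ref{lem:growth}, $j=0$ only if $A_{t+1}=A$, and the pencils $A_{t+1}$ giving $j=1$ lie in one $A$-equivalence class. So $j$ has conditional expectation at least $v$. Moreover
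\[
\Phi(x_t)-\Phi(x_{t+1})\geq\Phi(x_t)-\Phi(x_t-j)\geq\frac{j(2x_t+2-j)}{2v}\geq\frac{jx_t}{v},
\]
which proves \eqref{eq:drift}. Summing over $t$ gives $\sum_t\EE\,x_t\leq\Phi(k-1)$, and we conclude by \eqref{eq:exp}.
\end{proof}

\begin{prop}\label{prop:many}
Let $C$ have gonality $k$, with $k^2/4+5k\leq g<k^2/2-k+2$. Assume that $C$ carries $m$ pairwise independent minimal pencils, where $3m>\binom{k+2}{2}-g$. Then $C$ has a normalized model satisfying {\rm (B)}.
\end{prop}

\begin{proof}
We first bound $w$ from below. Put $X:=4g-k^2-2k-8$. The assumptions give
\[
18k-8\leq X\leq k^2-6k-2,\qquad 12m\geq k^2+4k-X\geq10k+2.
\]
In particular $k\geq24$ and $2m\geq k+1$. As $4(g-k-2)=X+k(k-2)$, Lemma \ref{lem:genus} yields
\[
\frac{w+2}{m}=2-v\geq\frac{2X}{X+k(k-2)}>\frac{X}{k(k-4)}.
\]
Both $X$ and $k^2+4k-X$ are at least $10k+2$, so
\[
w+2>\frac{X(k^2+4k-X)}{12k(k-4)}\geq\frac{(10k+2)(k^2-6k-2)}{12k(k-4)}\geq\frac{3k}{4}.
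\]
The last step amounts to $k^3-22k^2-32k-4\geq0$, which holds for $k\geq24$. Hence
\begin{equation}\label{eq:w}
w\geq17\qquad\text{and}\qquad w-2\geq k/2.
\end{equation}

Choose a pencil $A_1$ having an $A_1$-equivalence class of size $w$, and choose $A_2$ in this class. Since $g<\binom k2$, Lemma \ref{lem:model} provides a normalized model attached to $A_1,A_2$, of some type $\mu<k$. The image of $C$ in $Q$ has multiplicity $k-\mu$ at $p_0$. At every other proper or infinitely near point, its multiplicity is at most $\min\{\mu,k-\mu\}$.

Let $B\neq A_2$ be in the class of $A_2$. The relation $f_B=\gamma(f_{A_2})$, with $\gamma\in\PGL_2(K_{A_1})$, extends $f_B$ to a rational function on $Q$. This function is given by a pencil in $|cF_1+F_2|$ without fixed components, for some $c\geq1$. A general member meets each curve of $|F_1|$ through a base point with multiplicity one, so it is smooth at the base points. Thus there are $2c$ base points, proper or infinitely near, and all are simple. They determine $B$, because after blowing them up the pencil becomes the complete linear system of a primitive fiber class. Since $f_B$ has degree $k$, the multiplicities of the image of $C$ at these $2c$ points add up to $(c+1)k-k=ck$.

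This is impossible if $2\mu>k$, as all multiplicities are then smaller than $k/2$. If $2\mu=k$, the base points form a nonempty set of even size among the $\tau-1$ points $p_i$ with $i\in I$ and $\mu_i=k/2$. By \eqref{eq:quadric},
\[
(\tau-1)\frac{k(k-2)}{4}\leq2(k-1)^2-2g<6\cdot\frac{k(k-2)}{4}.
\]
So $\tau-1\leq5$, which leaves at most $15$ choices for $B$ and contradicts \eqref{eq:w}.

Therefore $2\mu<k$. The sum of the $2c$ multiplicities is then at most
\[
(k-\mu)+(2c-1)\mu=ck-(c-1)(k-2\mu).
\]
Hence $c=1$, and the base points are $p_0$ and some $p_j$ with $j\geq3$ and $\mu_j=\mu$. Different pencils $B$ give different points $p_j$, so $\tau-3\geq w-2\geq k/2$. With $y:=\mu-2$, inequality \eqref{eq:B} now gives
\[
C^2-2d\mu\geq X+4-4ky+\frac k2y^2\geq X+4-8k>0.\qedhere
\]
\end{proof}

We turn to the construction of plane curves. We use two known vanishing results for a scheme $Z=\sum\mu_ip_i$ of fat points in $\PP^2$ with general support, where $\mu_1\geq\mu_2\geq\cdots$. Namely, $H^1(\I_Z(t))=0$ in each of the following cases:
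\begin{itemize}
\item[(S)] $t\geq\mu_1+\mu_2-1$ and $t\geq\lfloor\frac12\sum\mu_i\rfloor$ (Segre's bound, cf.\ \cite{CTV});
\item[(H)] all $\mu_i$ equal $3$, $t\geq7$ and $\deg Z\leq\binom{t+2}{2}$ (Hirschowitz \cite{Hi}, see also \cite{CM}).
\end{itemize}
Suppose that $H^1(\I_Z(d-1))=0$ and $d^2>\sum\mu_i^2$. Then $\I_Z$ is $d$-regular, so $dH-\sum\mu_iE_i$ is base point free and has positive square. By Bertini's theorems, a general curve of degree $d$ containing $Z$ is then irreducible, has an ordinary point of multiplicity $\mu_i$ at each $p_i$, and is smooth elsewhere.

\begin{prop}\label{prop:exist}
Let $m\geq2$, and assume \eqref{eq:range} and condition {\rm (ii)} of Theorem \ref{thm:main}. Let $\mu\geq3$ be minimal such that $\nu:=\pi(k,m,\mu)-g\geq0$.
\begin{itemize}
\item[(i)] If $\mu\geq4$, then $\nu+(m-1)(\mu-1)\leq k-2$ and $g>\binom{k+1}{2}$.
\item[(ii)] There is an irreducible plane curve of degree $d=k+\mu$ whose singularities are exactly $m$ ordinary points of multiplicity $\mu$ and $\nu$ nodes.
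\end{itemize}
\end{prop}

\begin{proof}
Let $\mu\geq4$. By minimality,
\[
\nu<\pi(k,m,\mu)-\pi(k,m,\mu-1)=k-1-(m-1)(\mu-1).
\]
In particular $3m\leq k+1$, so $g>\pi(k,m,3)\geq\binom{k+1}{2}$. This proves (i). Let $Z$ consist of $m$ general points of multiplicity $\mu$ and $\nu$ general double points. By (i) we have $\mu<k$ and
\[
m\mu+2\nu\leq2k+2\mu-6-m(\mu-2)\leq2k-2.
\]
So (S) applies with $t=d-1$, and $\sum\mu_i^2<2k\mu<d^2$. This gives (ii) for $\mu\geq4$.

Let $\mu=3$, and let $Z$ consist of $T:=m+\lceil\nu/3\rceil$ general triple points. Since \eqref{eq:range} implies $g\geq k^2/4$, we have
\[
\deg Z=6T\leq2(3m+\nu)+4=(k+1)(k+2)-2g+4\leq\binom{k+4}{2}=\binom{d+1}{2}.
\]
So (H) applies with $t=d-1$, and $9T<d^2$. We obtain an irreducible curve $\Gamma_0$ of degree $d$ whose singularities are $T$ ordinary triple points.

The Tjurina ideal of an ordinary triple point contains the cube of the maximal ideal. As $H^1(\I_Z(d))=0$, the forms of degree $d$ surject onto the sum of the Tjurina algebras of $\Gamma_0$. Thus a neighborhood of $\Gamma_0$ in $|\O_{\PP^2}(d)|$ maps submersively to the product of the semiuniversal deformation spaces of its singular points (cf.\ \cite{GLS}). An ordinary triple point deforms to three nodes by moving one branch, and hence also to fewer nodes. So we can keep $m$ triple points and deform the other $\lceil\nu/3\rceil$ to a total of $\nu$ nodes. A small deformation of this kind is irreducible and has no further singularities.
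\end{proof}

All the ingredients are now in place.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first prove existence. In case (i), put $\mu=2$ and let $\Gamma$ be an irreducible plane curve of degree $k+2$ with exactly $m$ nodes and no other singularities. It exists by Severi's theorem, since $m\leq\binom{k+1}{2}$. In case (ii), let $\mu$ and $\Gamma$ be given by Proposition \ref{prop:exist}. In both cases the normalization $C$ of $\Gamma$ has genus $g$.

The curve $\Gamma$ is a normalized model with $\tau=m$, and we do not have both $k=2\mu$ and $\tau=4$. For $\mu\leq3$ this is clear, because $2\mu<k$. For $\mu\geq4$, Proposition \ref{prop:exist}(i) gives $\mu\leq k-2$ if $\nu>0$, $2\mu\leq k$ if $m\geq3$, and $2\mu<k$ if $m\geq4$, which is what we need.

If (A) fails, then $g\geq k^2/4+5k$, and $\mu\leq3$ by Proposition \ref{prop:exist}(i). Then \eqref{eq:B} gives $C^2-2d\mu\geq4g-k^2-6k-7>0$, so (B) holds. In either case $[C]\in\M_{g,k}(m)$ by Proposition \ref{prop:pencils}.

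Conversely, let $[C]\in\M_{g,k}(m)$. We may assume that $3m>\binom{k+2}{2}-g$, since otherwise (ii) holds with $\mu=3$. As $C$ has finitely many minimal pencils, it is not a smooth plane curve of degree $k+1$. By Lemma \ref{lem:model} or Proposition \ref{prop:many}, it has a normalized model of some type $\mu$ satisfying (A) or (B).

Unless $k=2\mu$ and $\tau=4$, Proposition \ref{prop:pencils} gives $\tau=m$. If $\mu=2$, all singular points have multiplicity $\mu$, and the genus formula gives (i). If $\mu\geq3$, it gives (ii).

Finally, let $k=2\mu\geq8$ and $\tau=4$. Then $m\leq5$ and
\[
g\leq\pi(k,4,k/2)=\frac{5k(k-2)}{8}+1=\pi(k,5,\lceil k/4\rceil).
\]
This gives (ii) if $m\leq4$ or $k\geq10$. If $m=5$ and $k=8$, then $g\leq31$. Since $\pi(8,5,2)=31$ and $\pi(8,5,3)=30$, one of (i) and (ii) holds.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:gap} and \ref{cor:plane}]
For $g\leq\binom k2$, Proposition \ref{prop:exist}(i) shows that condition (ii) of Theorem \ref{thm:main} is equivalent to $g\leq\pi(k,m,3)$, that is, to $3m\leq\binom{k+2}{2}-g$. This proves Corollary \ref{cor:gap}.

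Let $C$ be as in Corollary \ref{cor:plane}(i). Then $3m>2k+1$, so $m\geq6$. By Lemma \ref{lem:model} or Proposition \ref{prop:many}, $C$ has a normalized model of some type $\mu$ satisfying (A) or (B). By Proposition \ref{prop:pencils}, its minimal pencils are the projections from the proper points of multiplicity $\mu$. Thus $m\leq\tau$ and $g\leq\pi(k,m,\mu)$. By the previous paragraph, this forces $\mu=2$. We obtain (i), and also (ii) in this case. If instead $3m\leq\binom{k+2}{2}-g$, then (ii) is immediate from $g<\binom k2$.
\end{proof}

We end with the example announced in the introduction. It uses the familiar device of placing nodes at the base points of a pencil (cf.\ \cite{CK}).

\begin{example}\label{ex:sharp}
Let $k=2n\geq8$. Let $S\subset\PP^2\times\PP^1$ be the blow up of the $n^2$ base points of a general pencil of plane curves of degree $n$, and let $G$ be the class of a fiber over $\PP^1$. A general $C\in|2H+2G|$ is the normalization of a plane curve of degree $k+2$ with $n^2$ nodes. It has genus $g=k(k+2)/4$, and $C^2=4k+4$. An admissible class $N$ has degree $1\leq e\leq n$, so the computation \eqref{eq:plane} gives $N\cdot(C-N)\geq k$. By Lemma \ref{lem:bog}(i), the gonality of $C$ is $k$.

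The classes $H-E_i$ and $G$ all have degree $k$ on $C$. Any two of them define a generically finite map $S\to Q$. This map is birational on $C$, because $C$ is general in a very ample linear system. So $C$ carries $n^2+1=\binom{k+1}{2}-g+1$ pairwise independent minimal pencils.
\end{example}

\end{document}
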